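# A short proof of the minimax rate for private estimation of smooth optimal transport maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lalanne, Rodríguez-Vítores, Iutzeler and Loubes proved that a wavelet plug-in estimator of a smooth optimal transport map is nearly minimax optimal in dimension $d\ge2$, under both central and local differential privacy. We give a short proof of their main theorem, for the same estimator and hypotheses and in every dimension. The proof uses Kantorovich duality, the Poincaré inequality and one exponential moment. It needs no estimate in Wasserstein distance. We also give short proofs of their lower bound and their one-dimensional theorem.

## 1. Introduction

### The model

Let $\Omega=[0,1]^d$. We identify densities with measures, and $\|\cdot\|_2$ and $\langle\cdot,\cdot\rangle$ refer to Lebesgue measure on $\Omega$. Fix $s,M,\gamma>0$ and $0<L_1\le L_2$. Let $\mathcal M$ be the set of pairs $(f,g)$ of probability densities on $\Omega$ such that:

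* $\|f\|_{C^s},\|g\|_{C^s}\le M$ and $\gamma^{-1}<f,g<\gamma$;
* $T_\#f=g$ for a map $T=\nabla\phi:\Omega\to\Omega$ with $\phi\in C^2(\Omega)$ and $L_1I\preceq\nabla^2\phi\preceq L_2I$.

Thus $T$ is the optimal map from $f$ to $g$ for the quadratic cost. We observe independent $X_1,\dots,X_n\sim f$ and $Y_1,\dots,Y_n\sim g$. The risk of an estimator is
$$R(\hat T)=\mathbb E\int|\hat T-T|^2f .$$

Under *central* $\epsilon$-privacy, replacing one observation changes the probability of any output event by a factor of at most $e^\epsilon$. Under *local* $\epsilon$-privacy, each individual in turn sends a message depending on their own observation and the earlier messages. Its conditional law obeys the same constraint, and the estimator is computed from the messages. Put
$$\pi=n\epsilon\ \text{ (central)},\qquad \pi=\sqrt n\,\epsilon\ \text{ (local)}.$$
We assume $\min(n,\pi)\ge2$. Implicit constants never depend on $n$, $\epsilon$ or the pair $(f,g)$.

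### The estimator

As in [1], take the boundary-corrected Daubechies basis $\bigcup_{j\ge j_0-1}\Psi_j$ of $L^2(\Omega)$, of regularity greater than $\lceil s\rceil$. Here the lowest level $\Psi_{j_0-1}$ denotes the scaling functions. We use only orthonormality and the following properties of the construction ([2]; see also [3, Appendix A]).

* **(W1)** $|\Psi_j|\lesssim2^{jd}$, and $\|\xi\|_\infty\lesssim2^{jd/2}$ for $\xi\in\Psi_j$.
* **(W2)** Each $\xi\in\Psi_j$ is supported in a rectangle $I_\xi\subseteq\Omega$ of diameter $\lesssim2^{-j}$. Each point lies in $O(1)$ rectangles of each level.
* **(W3)** For $j\ge j_0$, each $\xi\in\Psi_j$ is orthogonal to the polynomials of degree at most $s$.

In particular,
$$\sup_x\sum_{\xi\in\Psi_j}|\xi(x)|\lesssim2^{jd/2}.\tag{1}$$
Choose $J\ge j_0$ so that
$$K:=2^J\asymp\min\Big(n^{\frac1{2s+d}},\ \pi^{\frac1{s+\max(d,3/2)}}\Big),\tag{2}$$
and let $\Lambda=\bigcup_{j\le J}\Psi_j$. By (1), we can fix $\Delta$ with $2\sup_x\sum_{\xi\in\Lambda}|\xi(x)|\le\Delta\lesssim K^{d/2}$. The value used in [1] is one such choice. Define
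$$\tilde f=\sum_{\xi\in\Lambda}\Big(\frac1n\sum_{i=1}^n\xi(X_i)+\frac\Delta\pi V_\xi\Big)\xi,\qquad V_\xi=\frac1{\sqrt\ell}\sum_{i=1}^{\ell}Z_{\xi,i},\tag{3}$$
where the $Z_{\xi,i}$ are independent standard Laplace variables. In the central model $\ell=1$. In the local model $\ell=n$, and individual $i$ sends $(\xi(X_i)+\Delta Z_{\xi,i}/\epsilon)_{\xi\in\Lambda}$. Both releases are $\epsilon$-private: translating a standard Laplace vector by a vector of $\ell^1$-norm at most $\epsilon$ changes its density by a factor of at most $e^\epsilon$.

Define $\tilde g$ in the same way from the $Y_i$. Let $\hat T$ be the optimal map from $\tilde f_+/\int\tilde f_+$ to $\tilde g_+/\int\tilde g_+$. Wherever this leaves $\hat T$ undefined, give it any value in $\Omega$.

### Results

**Theorem 1** (the main theorem of [1], Theorem 3.1 there). *In both privacy models, uniformly over $\mathcal M$,*
$$R(\hat T)\lesssim\begin{cases}\max\Big(n^{-\frac{2(s+1)}{2s+d}},\ \pi^{-\frac{2(s+1)}{s+d}}\Big),&d\ge3,\\[4pt] \max\Big(n^{-1},\ \pi^{-\frac{2(s+1)}{s+2}}\Big)\log^2\min(n,\pi),&d=2,\\[4pt] \max\Big(n^{-1},\ \pi^{-\frac{2(s+1)}{s+3/2}}\Big),&d=1.\end{cases}$$

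**Theorem 2** ([1, Theorem 4.1]). *Let $M,\gamma>1$, $L_1<1<L_2$ and $\epsilon\le1$. In both models, every $\epsilon$-private estimator satisfies*
$$\sup_{\mathcal M}R\gtrsim n^{-1}+n^{-\frac{2(s+1)}{2s+d}}+\pi^{-\frac{2(s+1)}{s+d}}.$$

The conditions on $M,\gamma,L_1,L_2$ are implicit in [1]. If one of them fails, then $\mathcal M$ is empty or $T$ is always the identity.

### Previous work

The non-private rates are due to Hütter and Rigollet [4], and plug-in estimators were analysed in [3, 5, 6]. The first private bounds appeared in [7]. For $d=1$ under local privacy, Liu, Chang and Hu [8] have since obtained the sharp rate $\pi^{-2}\log^2\pi$ with a different estimator.

The only proof of Theorem 1 that I know is the original one. It has three stages.

1. The stability theorem of Balakrishnan and Manole [6] bounds the error of the map by the $W_2$ errors of the densities.
2. A theorem of Niles-Weed and Berthet [9], which rests on the dynamic formulation of transport, bounds $W_2$ by a Besov norm.
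3. That norm, the normalising constant and the sup-norm error are estimated. This takes five auxiliary lemmas, a covering argument and several lemmas from [3], with separate computations for the two privacy models.

### What is new

The contribution is the proof. Sections 2 and 3 contain the whole proof of Theorem 1.

* Stages 1 and 2 are replaced by one direct argument, Lemma 3. We keep the errors of both the map and its inverse in the duality gap. These are the gradients of the two test functions that appear on the other side of the inequality, so the Poincaré inequality closes the estimate.
* The normalising constants need no analysis. They drop out when the additive constants of the potentials are chosen suitably.
* One exponential moment supplies all the probability, for both privacy models at once.

For normalised densities, the statement of Lemma 3 also follows by combining [6] and [9]. We use neither. Quadratic growth of the duality gap is an established idea, going back to Ambrosio (see [10]) and used in [4, 5, 6]. Adding two duality gaps is also a known device; see for example [11].

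### Standard facts used

* **Duality** [12, Chapter 1]. For probability densities $p,q$ on $\Omega$, the optimal map $\hat T$ from $p$ to $q$ exists and is $p$-a.e. unique. There are Lipschitz functions $u,v$ on $\Omega$ with $u(x)+v(y)\ge x\cdot y$ for all $x,y$, and with equality at $y=\hat T(x)$ for $p$-a.e. $x$.
* **Poincaré.** If $h$ is Lipschitz on a rectangle $I$ and has mean $h_I$ there, then $\|h-h_I\|_{L^2(I)}\le\operatorname{diam}(I)\|\nabla h\|_{L^2(I)}$.

## 2. A deterministic inequality

For $w\in L^2(\Omega)$ put
$$\|w\|_-=\sum_j2^{-j}\Big(\sum_{\xi\in\Psi_j}\langle w,\xi\rangle^2\Big)^{1/2}.$$

**Lemma 3.** *Let $f,g,\tilde f,\tilde g:\Omega\to[1/\Gamma,\Gamma]$ be measurable, with $\int f=\int g=1$. Suppose that $T=\nabla\phi:\Omega\to\Omega$ pushes $f$ to $g$, that $\phi$ is $L_1$-strongly convex, and that $T$ is $L_2$-Lipschitz. Then the optimal map $\hat T$ from $p=\tilde f/\int\tilde f$ to $q=\tilde g/\int\tilde g$ satisfies*
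$$\|\hat T-T\|_2\lesssim\|\tilde f-f\|_-+\|\tilde g-g\|_-.$$
*The constant depends only on $\Gamma,L_1,L_2$ and the basis.*

**Proof.** The set $T(\Omega)$ is compact and has full $g$-measure, so it equals $\Omega$. By strong convexity $T$ is injective. Let $S=T^{-1}$ and $\psi(y)=\max_{x\in\Omega}(x\cdot y-\phi(x))$. The function $\psi$ is convex and Lipschitz, and the maximum is attained at $x=Sy$. Hence $\nabla\psi=S$ a.e. Since $|y-Tx|\le L_2|x-Sy|$, strong convexity gives
$$\phi(x)+\psi(y)-x\cdot y\ \ge\ \tfrac{L_1}2|x-Sy|^2\ \ge\ \kappa\big(|y-Tx|^2+|x-Sy|^2\big),\tag{4}$$
where $\kappa=L_1/(2+2L_2^2)$. The left side vanishes when $y=Tx$.

Let $u,v$ be dual potentials for $(p,q)$, and set $h=u-\phi$ and $k=v-\psi$. Then $h(x)+k(Tx)\ge0$, so
$$\langle h,f\rangle+\langle k,g\rangle\ge0.\tag{5}$$

Now let $X\sim p$ and $Y=\hat TX\sim q$. Almost surely, $(X,Y)$ is an interior point at which the nonnegative function $u(x)+v(y)-x\cdot y$ is differentiable and vanishes. Hence $\nabla u(X)=Y$ and $\nabla v(Y)=X$. In particular $\nabla h=\hat T-T$ a.e., and (4) at $(X,Y)$ reads
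$$-h(X)-k(Y)\ge\kappa\big(|\nabla h(X)|^2+|\nabla k(Y)|^2\big).$$
Take expectations, use $p,q\ge\Gamma^{-2}$, and add (5):
$$\|\nabla h\|_2^2+\|\nabla k\|_2^2\lesssim\langle h,f-p\rangle+\langle k,g-q\rangle.\tag{6}$$

Neither side of (6) changes if a constant is added to $h$, so we may assume $\langle h,p\rangle=0$. Since $\tilde f$ is a multiple of $p$, we then have
$$\langle h,f-p\rangle=\langle h,f-\tilde f\rangle.$$
We claim that at every level
$$\sum_{\xi\in\Psi_j}\langle h,\xi\rangle^2\lesssim4^{-j}\|\nabla h\|_2^2.\tag{7}$$
For $j\ge j_0$ the wavelets have mean zero, so Poincaré gives
$$|\langle h,\xi\rangle|=|\langle h-h_{I_\xi},\xi\rangle|\lesssim2^{-j}\|\nabla h\|_{L^2(I_\xi)}.$$
Squaring and summing with (W2) proves (7). For the lowest level, note that $|h_\Omega|=|\langle h-h_\Omega,p\rangle|\le\Gamma^2\|h-h_\Omega\|_2$. Poincaré then gives $\|h\|_2\lesssim\|\nabla h\|_2$, and (7) follows from Bessel's inequality.

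By (7) and Cauchy–Schwarz within each level, $\langle h,f-p\rangle\lesssim\|\nabla h\|_2\|f-\tilde f\|_-$. The same argument applies to $k$. Therefore
$$\|\nabla h\|_2^2+\|\nabla k\|_2^2\lesssim\|\nabla h\|_2\,\|f-\tilde f\|_-+\|\nabla k\|_2\,\|g-\tilde g\|_-.$$
Dividing by the square root of the left side, if it is nonzero, proves the lemma. ∎

## 3. Proof of Theorem 1

Put $\sigma=n^{-1/2}+\Delta/\pi$. By (2), $K^{s+d/2}\lesssim\sqrt n$ and $K^{s+d}\lesssim\pi$. Hence
$$\sigma\lesssim K^{-s-d/2}.\tag{8}$$
We estimate the coefficients $e_\xi=\langle\tilde f-f,\xi\rangle$. The same estimates hold for $g$.

**Levels $j>J$.** By (W3), we may subtract from $f$ its Taylor polynomial at a point of $I_\xi$. The remainder is $O(2^{-js})$ on $I_\xi$, so
$$|e_\xi|=|\langle f,\xi\rangle|\lesssim2^{-js}\|\xi\|_1\lesssim2^{-j(s+d/2)}.\tag{9}$$

**Levels $j\le J$.** We claim that, for a constant $c>0$,
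$$\mathbb E\exp(c|e_\xi|/\sigma)\lesssim1.\tag{10}$$
By (3), $e_\xi/\sigma$ is a convex combination of $V_\xi$ and
$$U_\xi=\sum_{i=1}^n\frac{\xi(X_i)-\langle f,\xi\rangle}{\sqrt n}.$$
The summands of $U_\xi$ are independent and centred. They have variance at most $\gamma/n$ and absolute value $\lesssim K^{d/2}/\sqrt n\lesssim1$. Choose $c\le\frac12$ so that their absolute values are at most $1/c$. For $|t|<1$ we have $e^t\le1+t+t^2$ and $\mathbb Ee^{tZ_{\xi,i}}=(1-t^2)^{-1}$, and the first bound extends to $|t|=1$. Thus
$$\mathbb Ee^{\pm cU_\xi}\le(1+\gamma/n)^n\le e^\gamma,\qquad\mathbb Ee^{\pm cV_\xi}=(1-c^2/\ell)^{-\ell}\le(1-c^2)^{-1}.$$
Convexity of the exponential gives (10).

**The good event.** By (1), (8) and (9),
$$\|\tilde f-f\|_\infty\lesssim K^{d/2}\max_{\xi\in\Lambda}|e_\xi|+\sum_{j>J}2^{-js}\lesssim K^{-s}\Big(1+\max_{\xi\in\Lambda}\frac{|e_\xi|}\sigma\Big).$$
Let $A$ be the event that $\|\tilde f-f\|_\infty$ and $\|\tilde g-g\|_\infty$ are both at most $1/(2\gamma)$. By (10), Markov's inequality and a union bound, there is a constant $c'>0$ with
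$$\mathbb P(A^c)\lesssim K^de^{-c'K^s}\lesssim K^{-2(s+1)}.$$

**The risk.** On $A$, Lemma 3 applies with $\Gamma=2\gamma$. Off $A$, the loss is at most $d$. Also, (10) gives $\mathbb Ee_\xi^2\lesssim\sigma^2$ for $\xi\in\Lambda$. Minkowski's inequality, (W1) and (9) therefore yield
$$R(\hat T)^{1/2}\lesssim\sigma\sum_{j\le J}2^{j(d/2-1)}+K^{-(s+1)}.$$
It remains to bound the first term.

* If $d\ge3$, it is $\lesssim\sigma K^{d/2-1}\lesssim K^{-(s+1)}$, by (8).
* If $d=2$, it is $\lesssim\sigma\log\min(n,\pi)\lesssim K^{-(s+1)}\log\min(n,\pi)$, by (8).
* If $d=1$, it is $\lesssim n^{-1/2}+K^{1/2}/\pi\lesssim n^{-1/2}+K^{-(s+1)}$, because $K^{s+3/2}\lesssim\pi$.

Squaring and substituting (2) proves Theorem 1. ∎

## 4. Proof of Theorem 2

We use the bump potentials of [4] and Assouad's method, as [1] does, but we make the *target* uniform instead of the source. The unknown density is then a polynomial in the Hessian of the potential. This removes the Hölder estimates for inverse maps and compositions that [1] requires. A related parametrisation by inverse potentials appears in [13]. The privacy estimates below are versions of those in [14, 15], and we include their proof.

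**The family.** Fix a nonzero $B\in C_c^\infty((0,1)^d)$ and a small constant $a>0$. Let $m\ge1$ be an integer and let $0<\delta\le am^{-s}$. For bits $\theta=(\theta_\nu)$ indexed by $\nu\in\{0,\dots,m-1\}^d$, put
$$\phi_\theta(x)=\frac{|x|^2}2+\frac\delta{m^2}\sum_\nu\theta_\nu B(mx-\nu),\qquad T_\theta=\nabla\phi_\theta,\qquad f_\theta=\det\nabla^2\phi_\theta.$$
For small $a$ we have $L_1I\preceq\nabla^2\phi_\theta\preceq L_2I$ on $\mathbb R^d$, so $T_\theta$ is a diffeomorphism of $\mathbb R^d$. It is the identity outside $\Omega$, so it maps $\Omega$ onto $\Omega$. By change of variables, $f_\theta$ is a probability density on $\Omega$, and $T_\theta$ pushes it to the uniform density.

The bumps have disjoint supports, so
$$f_\theta(x)=1+\delta\sum_\nu\theta_\nu w_\delta(mx-\nu),\qquad w_\delta=\frac{\det(I+\delta\nabla^2B)-1}\delta.$$
Here $w_\delta$ is a polynomial in $\delta$ with coefficients in $C_c^\infty((0,1)^d)$. Each derivative of $\sum_\nu\theta_\nu w_\delta(\cdot-\nu)$ is therefore bounded on $\mathbb R^d$, uniformly in $\theta,m,\delta$. Rescaling gives $\|f_\theta-1\|_{C^s}\lesssim\delta m^s\le a$. For small $a$, it follows that $(f_\theta,1)\in\mathcal M$ and $f_\theta\ge\frac12$.

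**Neighbouring hypotheses.** Let $\theta,\theta'$ differ in one bit. Write $f,f'$ for the two densities and $\mathsf P,\mathsf P'$ for the corresponding laws of the output. By data processing,
$$\mathrm{KL}(\mathsf P\|\mathsf P')\le n\int\frac{(f-f')^2}{f'}\lesssim n\delta^2m^{-d}.$$

To use privacy, put $t=\|f-f'\|_1\lesssim\delta m^{-d}$ and $\eta=2\epsilon t$. If $r\ge0$ satisfies $\sup r\le e^\epsilon\inf r$, then
$$\Big|\int r(f-f')\Big|=\Big|\int(r-\inf r)(f-f')\Big|\le(e^\epsilon-1)\,t\inf r\le\eta\int rf'.\tag{11}$$

In the central model, change the laws of the $X_i$ from $f$ to $f'$ one at a time. At each step apply (11), with $r(x)$ the probability of an output event given $X_i=x$. This gives $\mathsf P\le(1+\eta)^n\mathsf P'$, so $\mathrm{KL}(\mathsf P\|\mathsf P')\le n\eta=2\pi t$.

In the local model, apply (11) to the message of the holder of $X_i$, given the earlier messages. Its two conditional laws have likelihood ratio within $\eta$ of $1$, so they satisfy $\mathrm{KL}\le\chi^2\le\eta^2$. The holders of the $Y_i$ contribute nothing. The chain rule gives $\mathrm{KL}(\mathsf P\|\mathsf P')\le n\eta^2=(2\pi t)^2$.

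For small $a$, Pinsker's inequality now gives $\mathrm{TV}(\mathsf P,\mathsf P')\le\frac12$ in both models whenever
$$n\delta^2m^{-d}\le a^2\qquad\text{or}\qquad\pi\delta m^{-d}\le a.\tag{12}$$

**Conclusion.** Suppose that $\theta,\theta'$ differ only in bit $\nu$, and let $Q=(\nu+\Omega)/m$. Any map $\hat T$ satisfies
$$\int_Q|\hat T-T_\theta|^2+\int_Q|\hat T-T_{\theta'}|^2\ge\frac12\int_Q|T_\theta-T_{\theta'}|^2=\frac12\delta^2m^{-d-2}\|\nabla B\|_2^2.$$
Integrate this against $\min(\mathsf P,\mathsf P')$, which has mass at least $\frac12$ under (12). Then average over $\theta$, sum over the $m^d$ cells, and use $f_\theta\ge\frac12$. We obtain
$$\sup_{\mathcal M}R\gtrsim\delta^2m^{-2}.$$
Each of the following choices satisfies (12), and together they give the three terms of Theorem 2:

* $m=1$ and $\delta=an^{-1/2}$;
* $m=\lceil n^{1/(2s+d)}\rceil$ and $\delta=am^{-s}$;
* $m=\lceil\pi^{1/(s+d)}\rceil$ and $\delta=am^{-s}$. ∎

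## 5. Dimension one without smoothness

Theorem 3.2 of [1] uses a private quantile algorithm to obtain the rate $n^{-1}+\pi^{-2}$, up to logarithms, in the central model. It assumes $\epsilon\gtrsim n^{-1+\alpha}$ for some $\alpha>0$. Lemma 3 gives this rate without that assumption, using the familiar noisy Haar transform [16]. In the local model, the bound of [8] is sharper than the one below.

**Proposition 4.** *Let $d=1$ and fix $\Gamma>1$. In either model there is an $\epsilon$-private estimator with $R\lesssim n^{-1}+\pi^{-2}\log^4\pi$ for all densities $1/\Gamma\le f,g\le\Gamma$.*

**Proof.** Let $F,G$ be the distribution functions. The optimal map $T=G^{-1}\circ F$ has difference quotients in $[\Gamma^{-2},\Gamma^2]$, so it meets the hypotheses of Lemma 3. That lemma used only (W2) and the zero means of the wavelets, so it holds for the Haar basis.

Take $J=\lceil\log_2\pi\rceil$. In (3), set the constant coefficient to $1$, and replace $\Delta$ at level $j\in\{0,\dots,J\}$ by $2(J+1)2^{j/2}$. Each level is then $\epsilon/(J+1)$-private, so the release is $\epsilon$-private. Computing variances gives
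$$\big(\mathbb E\|\tilde f-f\|_-^2\big)^{1/2}\lesssim\sum_{j=0}^J2^{-j/2}\Big(\frac1{\sqrt n}+\frac{J2^{j/2}}\pi\Big)+\sum_{j>J}2^{-j}\|f\|_2\lesssim\frac1{\sqrt n}+\frac{J^2}\pi.$$
Fix a sequence that is $L^2$-dense in the set of densities with values in $[1/\Gamma,\Gamma]$. Let $p$ be its first member that minimises $\|p-\tilde f\|_-$ to within $1/n$. Then $\|p-f\|_-\le2\|\tilde f-f\|_-+1/n$. Define $q$ from $\tilde g$ in the same way, and apply Lemma 3 to the optimal map from $p$ to $q$. ∎

## References

1. C. Lalanne, D. Rodríguez-Vítores, F. Iutzeler, J.-M. Loubes. Minimax private estimation of smooth optimal-transport maps. arXiv:2606.04683, 2026.
2. A. Cohen, I. Daubechies, P. Vial. Wavelets on the interval and fast wavelet transforms. *Appl. Comput. Harmon. Anal.*, 1993.
3. T. Manole, S. Balakrishnan, J. Niles-Weed, L. Wasserman. Plugin estimation of smooth optimal transport maps. *Ann. Statist.*, 2024.
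4. J.-C. Hütter, P. Rigollet. Minimax estimation of smooth optimal transport maps. *Ann. Statist.*, 2021.
5. N. Deb, P. Ghosal, B. Sen. Rates of estimation of optimal transport maps using plug-in estimators via barycentric projections. arXiv:2107.01718, 2021.
6. S. Balakrishnan, T. Manole. Stability bounds for smooth optimal transport maps and their statistical implications. arXiv:2502.12326, 2025.
7. C. Lalanne, F. Iutzeler, J.-M. Loubes, J. Chhor. On the private estimation of smooth transport maps. *ICML*, 2025.
8. Y. Liu, X. Chang, Q. Hu. Sharp critical rates for locally private distribution estimation. arXiv:2611.01289, 2026.
9. J. Niles-Weed, Q. Berthet. Minimax estimation of smooth densities in Wasserstein distance. *Ann. Statist.*, 2022.
10. N. Gigli. On Hölder continuity-in-time of the optimal transport map towards measures along a curve. *Proc. Edinb. Math. Soc.*, 2011.
11. W. Ford. Quantitative stability, coercivity and uniqueness of optimal transport plans. arXiv:2609.35574, 2026.
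12. F. Santambrogio. *Optimal Transport for Applied Mathematicians*. Birkhäuser, 2015.
13. S. Park, K.-S. Moon, H. Kim. Minimax rates for conditional generative learning under Wasserstein loss. arXiv:2610.35490, 2026.
14. J. Duchi, M. Jordan, M. Wainwright. Minimax optimal procedures for locally private estimation. *J. Amer. Statist. Assoc.*, 2018.
15. V. Karwa, S. Vadhan. Finite sample differentially private confidence intervals. *ITCS*, 2018.
16. X. Xiao, G. Wang, J. Gehrke. Differential privacy via wavelet transforms. *IEEE Trans. Knowl. Data Eng.*, 2011.
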